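\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Int}{int}

\newcommand{\fine}{\mathcal{C}^\dagger}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1}\textbf{.}}
\newcommand{\pit}[1]{\medskip\noindent\textit{#1}\textit{.}}

\title{Isomorphisms of fine $k$-curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the fine $k$-curve graph of a surface, two essential simple closed curves span an edge when they have at most $k$ points in common. We prove that, for every $k\geq1$ and every connected surface without boundary that contains an essential curve, the automorphisms of this graph are exactly the homeomorphisms of the surface, the only exception being $k=1$ on the four-punctured sphere. More generally, for $k\geq 2$, the graph spanned by any one isotopy class of curves determines both the surface and $k$.
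\end{abstract}

\section{Introduction}

Throughout, a \textit{surface} is a connected, second countable $2$-manifold without boundary. It may be nonorientable, noncompact, or of infinite type. A \textit{curve} in a surface $S$ is a subset homeomorphic to a circle, and it is \textit{essential} if it bounds neither a disk nor a once-punctured disk. For an integer $k\geq0$, the \textit{fine $k$-curve graph} $\fine_k(S)$ has the essential curves as its vertices, with $u$ and $v$ adjacent when $|u\cap v|\leq k$. Booth--Minahan--Shapiro \cite{BMS} proved that $\Aut\fine_1(S)\cong\Homeo(S)$ when $S$ is closed, orientable, and of positive genus. We extend their theorem to every $k\geq 1$ and every surface.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and let $S$ be a surface that contains an essential curve. The natural map
\[
\Phi:\Homeo(S)\to\Aut\fine_k(S)
\]
is an isomorphism, unless $k=1$ and $S$ is the four-punctured sphere. In that case $\Phi$ is not surjective.
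\end{theorem}

We deduce this from a stronger statement, which allows two surfaces, two intersection bounds, and almost any choice of vertices. Let $H(S)$ be the group of homeomorphisms of $S$ that are joined to the identity by a compactly supported isotopy. An \textit{isotopy class}, or just a \textit{class}, is the $H(S)$-orbit of a curve, which need not be essential. A \textit{family} is a nonempty union of classes. For a family $\V$, let $\fine_k(S;\V)$ be the graph with vertex set $\V$ in which $u$ and $v$ are adjacent when $|u\cap v|\leq k$.

\begin{theorem}\label{thm:general}
Let $\V$ and $\V'$ be families of curves in surfaces $S$ and $S'$, and let $k\geq1$ and $\ell\geq0$. Assume that $\fine_k(S;\V)$ is connected and, if $k=1$, that $\V$ contains a two-sided curve. If
\[
\varphi:\fine_k(S;\V)\to\fine_\ell(S';\V')
\]
is an isomorphism, then $k=\ell$, and there is a unique homeomorphism $F:S\to S'$ such that $\varphi(c)=F(c)$ for all $c\in\V$.
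\end{theorem}

A single class always spans a connected graph when $k\geq1$ (Lemma~\ref{lem:connected}). Theorem~\ref{thm:general} thus applies, for instance, to the curves isotopic to a given two-sided curve, and to the set of all Jordan curves in the plane or in the sphere. We make no claim in Theorem~\ref{thm:general} when $k=1$ and every curve in $\V$ is one-sided.

\p{Graphs with at most one intersection} Bowden--Hensel--Webb \cite{BHW} introduced the fine curve graph $\fine_0(S)$. Its automorphism group was identified with $\Homeo(S)$ by Long--Margalit--Pham--Verberne--Yao \cite{LMPVY} for closed orientable surfaces of genus at least two, building on work of Farb--Margalit. The same was done by Kimura--Kuno \cite{KK} for closed nonorientable surfaces of genus at least four, and by Shapiro--Wadhwa--Wang--Zhang \cite{SWWZ} for spheres with at least seven punctures.

Le~Roux--Wolff \cite{LRW} considered the graph whose vertices are the nonseparating curves, with edges for pairs that are disjoint or meet in a single point at which they cross. They proved that the natural map from $\Homeo(S)$ to its automorphism group is an isomorphism whenever $S$ contains a nonseparating curve \cite[Theorem 1.1]{LRW}, and they predicted the same for all reasonable variants of the fine curve graph. The proof in \cite{BMS} is a reduction to \cite{LMPVY} and \cite{LRW}. Our proof of Theorem~\ref{thm:general} uses none of these theorems. For Theorem~\ref{thm:main} we cite Le~Roux--Wolff in two cases, namely $k=1$ on the projective plane and on the open M\"obius band.

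\p{Graphs with more intersections} The closest earlier work for $k\geq2$ is due to Shapiro \cite{Shapiro}. For a closed orientable surface of genus at least two, she showed that the graphs $\fine_k(S)$ are all quasi-isometric, and that for $k\geq 2$ each contains every countable graph as an induced subgraph. By Theorem~\ref{thm:general}, no two of them are isomorphic. She also proved, by a reduction to \cite{BMS}, that $\Homeo(S)$ is the automorphism group of the \textit{finitary curve graph} of a closed orientable surface of positive genus. In that graph, edges join curves with finite intersection. Her argument rests on the fact that a curve $u$ lies in $v_1\cup\dots\cup v_n$ exactly when every common neighbor of the $v_i$ is a neighbor of $u$. This fails once the number of intersections is bounded.

\p{Isotopy classes} These results are analogues of Ivanov's theorem on the automorphisms of the curve graph \cite{Ivanov}. For the classical $k$-curve graph, whose vertices are isotopy classes, Agrawal--Aougab--Chandran--Loving--Oakley--Shapiro--Xiao \cite{kcurve} proved the corresponding theorem when the surface is complicated enough in terms of $k$. No such condition appears in Theorem~\ref{thm:main}. The subgraphs of $\fine_0(S)$ spanned by prescribed isotopy classes were studied by Dickmann--Shapiro \cite{DS} from the viewpoint of coarse geometry.

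\p{Sketch of the proof of Theorem~\ref{thm:general}} Cut a curve $c$ into two arcs. Let $a$ and $b$ be the curves obtained by pushing one arc or the other across a disk, and let $e$ be obtained by pushing both. Every curve $x$ satisfies
\begin{equation}\label{eq:exchange}
|x\cap a|+|x\cap b|=|x\cap c|+|x\cap e|.
\end{equation}
For $k\geq2$, we use this identity to show that $c$ has a finite orbit under the automorphisms that fix $a$, $b$, and $e$. This forces $\varphi(c)\subset\varphi(a)\cup\varphi(b)$. A different argument gives the same inclusion for $k=1$. Counting the pieces into which $\varphi(c)$ is cut, we find that $k=\ell$ and that arcs of $c$ correspond to arcs of $\varphi(c)$. This produces a homeomorphism $c\to\varphi(c)$ for each $c$ in a class, and we show that these fit together to form $F$.

\pit{Borrowed ideas} The pairs $(c,a)$ are the bigon pairs of \cite{LMPVY}. Le~Roux--Wolff \cite{LRW} recognized the finitely many curves inside a union from the fact that each common neighbor is adjacent to one of them, and they ruled out other curves by perturbing a test curve in the complement of the union. We use both of these ideas, as well as Shapiro's idea \cite{Shapiro} of working with the relation $u\subset v_1\cup\dots\cup v_n$.

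\p{Paper outline} Section~\ref{sec:prelim} collects the surface topology that we need. Section~\ref{sec:bigons} establishes the inclusion $\varphi(c)\subset\varphi(a)\cup\varphi(b)$. We recover arcs and the integer $k$ in Section~\ref{sec:arcs}, and points in Section~\ref{sec:points}. Both theorems are proved in Section~\ref{sec:main}.

\section{Curves and their isotopy classes}\label{sec:prelim}

Here we fix terminology and prove three topological lemmas. Lemma~\ref{lem:wiggle} perturbs test curves, Lemma~\ref{lem:chains} breaks isotopies into elementary moves, and Lemma~\ref{lem:twopoints} compares two isotopic curves with marked points.

\p{Standard facts} Arcs and disks are subsets homeomorphic to $[0,1]$ and $[0,1]^2$. For an arc $I$, we write $I^\circ$ for $I$ minus its endpoints. If $I$ lies in a curve $c$, then $I^*=c\setminus I^\circ$ is the complementary arc. For a connected open set $U\subset S$, we regard $H(U)$ as a subgroup of $H(S)$. We use the Schoenflies theorem and its usual consequences: finite graphs in $S$ are tame, and every class contains a smooth curve (see \cite{Epstein} and \cite[Section 2.1]{LRW}). We also use the following facts.
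\begin{enumerate}[label=(F\arabic*)]
\item The group $H(U)$ is transitive on the points of $U$ and on the arcs in $U$. Removing a point or an arc does not disconnect $U$.
\item A homeomorphism with compact support in the interior of a disk $\Delta\subset U$ lies in $H(U)$, by the Alexander trick. If $\Delta$ ranges over a collection of disks in $U$ whose interiors cover $U$, then these homeomorphisms generate $H(U)$. This is the fragmentation lemma \cite{Fisher,EK}.
\end{enumerate}

\p{Bands} A \textit{band} is an open subset of $S$ that has been identified with the total space of a real line bundle over the circle. We identify continuous sections with their images, which are curves. Every curve is the zero section of some band, and this band is an annulus exactly when the curve is two-sided. The sections of a band all lie in one class, as one sees by sliding along the fibers.

\p{Bigons} A \textit{bigon on $c$} is a disk $D$ such that $I=D\cap c$ is an arc contained in $\partial D$. We call $I$ the \textit{base} of $D$, and we put
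\[
c^D=(c\cup\partial D)\setminus I^\circ.
\]
This is a curve in the class of $c$, and $c\cap c^D=I^*$. The disk $D$ is also a bigon on $c^D$, and $(c^D)^D=c$. Each bigon lies on one of the two sides of $I^\circ$.

Bigons $D_1,\dots,D_n$ on $c$ are \textit{independent} if any two meet only in common endpoints of their bases. We can then push $c$ across all of them, in any order, and we denote the result by $c^{D_1\cdots D_n}$. Tameness and the change of coordinates principle give the following normal form.
\begin{enumerate}[label=(F\arabic*),start=3]
\item Given independent bigons $D_i$ on $c$ with bases $I_i$, there is a band with zero section $c$ in which each $D_i$ is the region over $I_i$ between $c$ and a section that is nonzero exactly over $I_i^\circ$.
\end{enumerate}
Conversely, every region of this form is a bigon. By taking the section small, we obtain a bigon with a given base $I$, on a given side, that meets a given closed subset of $S\setminus I^\circ$ at most in the endpoints of $I$.

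\begin{lemma}\label{lem:wiggle}
Let $Z\subset S$ be closed, and let $x$ and $d$ be curves that both meet a component $R$ of $S\setminus Z$. There is a curve $\tilde x$ in the class of $x$ that agrees with $x$ outside $R$ and shares with $d$ an arc in $R$. Moreover, if $\gamma$ is any arc in $R$, then every curve that meets $R$ also meets $R\setminus\gamma$.
\end{lemma}

\begin{proof}
Both $x\cap R$ and $d\cap R$ contain arcs. By (F1), some $h\in H(R)$ carries an arc of the first to an arc of the second. Take $\tilde x=h(x)$. For the last statement, suppose that a curve $y$ satisfies $\emptyset\neq y\cap R\subset\gamma$. Then $y\cap R=y\cap\gamma$ is open and closed in $y$, so $y\subset\gamma$, which is impossible.
\end{proof}

Write $x\sim y$ if there are curves $x=c_0,c_1,\dots,c_n=y$, each obtained from the previous one by pushing across a bigon. Write $x\sim_p y$ if the $c_i$ can all be chosen to contain the point $p$. We abbreviate $H(S\setminus\{p\})$ to $H_p$.

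\begin{lemma}\label{lem:chains}
Let $c$ be a curve.
\begin{enumerate}[label=(\arabic*)]
\item If $h\in H(S)$, then $c\sim h(c)$.
\item If $p\in c$ and $h\in H_p$, then $c\sim_p h(c)$.
\item If two sections $s$ and $t$ of a band both contain $p$, then $s\sim_p t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). The relation $\sim_p$ is an $H_p$-invariant equivalence relation on the curves through $p$, so the elements $h\in H_p$ with $c\sim_p h(c)$ form a subgroup. By (F2), we may assume that $h$ is supported in the interior of a disk $\Delta\not\ni p$ that either misses $c$ or is cut by $c$ into two bigons on $c$. In the first case $h(c)=c$. In the second, let $D$ be one of the two bigons. Then $c^D$ misses $\Int\Delta$, so $c^D=h(c^D)=h(c)^{h(D)}$. This curve contains $p$, which proves (2). The same argument without $p$ proves (1).

For (3), cut the base circle at the point below $p$, where $t-s$ vanishes. A partition of unity on the resulting interval writes $t-s$ as a sum of two sections, each vanishing outside the interior of an arc that ends at this point. It therefore suffices to treat the case where $\sigma=t-s$ vanishes outside the interior of one such arc $J$. Trivialize the band over $J$, and let $\tau$ be a section that is positive on $J^\circ$ and zero elsewhere. The section $s+|\sigma|+\tau$ contains $p$ and differs from each of $s$ and $t$ by one bigon.
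\end{proof}

\begin{lemma}\label{lem:twopoints}
Let $x$ and $y$ be curves in the same class, and let $p\in x$ and $q\in y$ be distinct points. Then there is a curve $z$ with $x\sim_p z$ and $z\sim_q y$.
\end{lemma}

\begin{proof}
Write $y=h(x)$ with $h\in H(S)$. After precomposing $h$ with an element that slides $x$ along itself, we may assume that $h(p)\neq q$. We will show that $h=h_qh_p$ with $h_q\in H_q$ and $h_p\in H_p$. Then $z=h_p(x)=h_q^{-1}(y)$ is the required curve, by Lemma~\ref{lem:chains}(2).

\pit{One disk} Suppose that $g$ has compact support in the interior of a disk $\Delta$, and that $r$ and $g(r)$ are both different from $q$. We claim that $g\in H_qH_r$. If $r\notin\Int\Delta$, then $g\in H_r$. Otherwise, we may multiply $g$ on the left by an element of $H(\Int\Delta\setminus\{q\})$ and so assume that $g(r)=r$. By (F1), there is $w\in H_r$ with $w^{-1}(q)\notin\Delta$. Then $wgw^{-1}\in H_q$. Since $g$ normalizes $H_r$, we get
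\[
g=(wgw^{-1})\cdot w\,(g^{-1}w^{-1}g)\in H_qH_r.
\]

\pit{The general case} By (F2), $h=g_n\cdots g_1$, where each $g_i$ is supported in the interior of a disk. We may assume that none of the points $p_i=g_i\cdots g_1(p)$ equals $q$. Indeed, choose $u$ supported in the interior of a disk with $u^{-1}(q)\notin\{p,p_1,\dots,p_n\}$, and use instead the factorization
\[
h=u^{-1}(ug_nu^{-1})\cdots(ug_1u^{-1})\,u.
\]
Now suppose inductively that $g_i\cdots g_1=h_qh_p$, and put $r=p_i=h_q(p)$. By the claim, $g_{i+1}=w_qw_r$ with $w_q\in H_q$ and $w_r\in H_r$. Hence
\[
g_{i+1}\cdots g_1=(w_qh_q)\cdot(h_q^{-1}w_rh_q)\,h_p\in H_qH_p.\qedhere
\]
\end{proof}

\section{Complementary bigons}\label{sec:bigons}

In Sections~\ref{sec:bigons}--\ref{sec:points}, we fix an isomorphism
\[
\varphi:\Gamma=\fine_k(S;\V)\to\fine_\ell(S';\V'),\qquad\text{where } k\geq1\text{ and }0\leq\ell\leq k,
\]
and we write $c'$ for $\varphi(c)$. For a set $A$ of vertices, $\link(A)$ is the set of vertices adjacent to every member of $A$. No vertex is adjacent to itself. A vertex of $\Gamma$ is \textit{admissible} if $k\geq2$ or if it is two-sided. This property depends only on its class.

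Two bigons on $c$ are \textit{complementary} if they are independent and their bases are complementary arcs. This section is devoted to the following proposition.

\begin{proposition}\label{prop:cover}
Let $D$ and $E$ be complementary bigons on an admissible vertex $c$. If $c$ is two-sided, assume that they lie on opposite sides of $c$ when $k\geq2$, and on the same side when $k=1$. Put $a=c^D$ and $b=c^E$. Then $c'\subset a'\cup b'$, and $c'\cap a'\cap b'$ is finite.
\end{proposition}

We know nothing yet about the position of $a'$ and $b'$ in $S'$. The next lemma lets us work in $S$ instead.

\begin{lemma}\label{lem:orbit}
Let $c$ be a vertex of $\Gamma$, and let $A$ and $B$ be finite sets of vertices with $B\subset\link(c)$. If $c$ has a finite orbit under the pointwise stabilizer of $A\cup B$ in $\Aut\Gamma$, then $c'\subset\bigcup_{a\in A}a'$.
\end{lemma}

\begin{proof}
Suppose not. Then $c'\setminus\bigcup_{a\in A}a'$ is nonempty and open in $c'$, and hence infinite. Each $b'$ with $b\in B$ meets $c'$ in a finite set. So $c'$ meets a component $R$ of $S'\setminus\bigcup_{v\in A\cup B}v'$. The $H(R)$-orbit of $c'$ covers $R$ by (F1), so this orbit is infinite. But for $h\in H(R)$, the automorphism $\varphi^{-1}h\varphi$ fixes every member of $A\cup B$. This contradicts the hypothesis.
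\end{proof}

\subsection{The case \texorpdfstring{$k\geq2$}{k at least 2}}

\begin{lemma}\label{lem:covertwo}
In the setting of Proposition~\ref{prop:cover}, if $k\geq2$, then $c'\subset a'\cup b'$.
\end{lemma}

\begin{proof}
Put $e=c^{DE}$. Then $a\cup b=c\cup e$, and $a\cap b=c\cap e$ consists of two points. In particular, \eqref{eq:exchange} holds, and $e$ is adjacent to $c$. Let $\mathcal F$ be the set of curves contained in the finite graph $a\cup b$. This set is finite.

\pit{Case 1: $c$ is two-sided} By (F3) and a change of coordinates, there is a band $(\R/2\pi\mathbb Z)\times\R$ in which the four curves are the sections
\[
a=|\sin t|,\qquad b=-|\sin t|,\qquad c=-\sin t,\qquad e=\sin t.
\]
The section $x=2\cos t$ meets each of $a$ and $b$ twice, so $x\in\link(a,b)$. It passes through all four components of the complement of $a\cup b$ in the band. Hence it meets every component of $S\setminus(a\cup b)$.

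Let $G\leq\Aut\Gamma$ be the subgroup fixing $a$ and $b$, and let $\psi\in G$. By \eqref{eq:exchange}, every member of $\link(a,b)$ is adjacent to $c$ or to $e$. Therefore every member of $\link(a,b)$ is adjacent to $\psi(c)$ or to $\psi(e)$.

Suppose that neither $\psi(c)$ nor $\psi(e)$ lies in $\mathcal F$. By Lemma~\ref{lem:wiggle} with $Z=a\cup b$, we can modify $x$ so that it shares with $\psi(c)$ an arc $\gamma$ disjoint from $a\cup b$. The modified curve meets every component of $S\setminus(a\cup b\cup\gamma)$, and $\psi(e)$ meets one of them. A second application of the lemma, with $Z=a\cup b\cup\gamma$, gives a member of $\link(a,b)$ that shares arcs with both $\psi(c)$ and $\psi(e)$. This is a contradiction.

Thus each $\psi\in G$ sends $c$ or $e$ into $\mathcal F$. So $G$ is a union of finitely many cosets of the stabilizers $G_c$ and $G_e$. By a lemma of B.~H.~Neumann \cite{Neumann}, if a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index. Hence $c$ or $e$ has a finite $G$-orbit.

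Finally, let $\chi:\R\to\R$ be continuous, compactly supported, and equal to $1$ on $[-1,1]$. The map $(t,y)\mapsto(t+\pi\chi(y),y)$ lies in $H(S)$, preserves $a$ and $b$, and exchanges $c$ and $e$. So $c$ and $e$ have the same $G$-orbit, which is finite. Apply Lemma~\ref{lem:orbit} with $A=\{a,b\}$ and $B=\emptyset$.

\pit{Case 2: $c$ is one-sided} Now $D$ and $E$ lie on the same side of $c$ near exactly one of their two common points. By (F3), we may work in the band $[0,2\pi]\times\R$ with $(2\pi,y)$ glued to $(0,-y)$, where $c=0$ and $e=|\sin t|$, and where $D$ lies over $[0,\pi]$ and $E$ lies over $[\pi,2\pi]$. The set $S\setminus(a\cup b)$ has three components: $\Int D$, $\Int E$, and an outer one.

Let $X=\link(a,b)\setminus\link(e)$. By \eqref{eq:exchange}, $X\subset\link(c)$. We claim that each of the three components meets a member of $X$. Consider a section $x$ that starts at height $1$ and stays above $e$, except that it touches $e$ at $k-1$ points over $(0,\pi)$ and at $k-1$ points over $(\pi,3\pi/2)$. It then descends through $E$, crossing $e$ once and $c$ once, and stays below $c$ until it ends at height $-1$. We have
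\[
|x\cap a|=|x\cap b|=k,\qquad |x\cap e|=2k-1>k.
\]
So $x\in X$, and $x$ meets $\Int E$ and the outer component. Its image under $t\mapsto2\pi-t$ lies in $X$ and meets $\Int D$. This proves the claim.

Let $\psi\in\Aut\Gamma$ fix $a$, $b$, and $e$. Then $X=\psi(X)\subset\link(\psi(c))$. If $\psi(c)\notin\mathcal F$, then the claim and Lemma~\ref{lem:wiggle}, with $Z=a\cup b\supset e$, give a member of $X$ that shares an arc with $\psi(c)$. This is impossible, so $\psi(c)\in\mathcal F$. Apply Lemma~\ref{lem:orbit} with $A=\{a,b\}$ and $B=\{e\}$.
\end{proof}

\subsection{The case \texorpdfstring{$k=1$}{k=1}}

The test curves used above are not available when $k=1$. Instead, we choose the set $B$ in Lemma~\ref{lem:orbit} so as to trap test curves in an annulus, where they cannot cross $a$, $b$, or $c$.

\begin{lemma}\label{lem:coverone}
Suppose that $k=1$. Let $D$ and $E$ be independent bigons, not necessarily complementary, on the same side of a two-sided vertex $c$. Put $a=c^D$ and $b=c^E$. Then $c'\subset a'\cup b'$.
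\end{lemma}

\begin{proof}
Choose a band $S^1\times\R$ in which $c=0$, while $a$ and $b$ are sections with values in $[0,1)$ and $\min(a,b)=0$. Let $v_y$ denote the curve $S^1\times\{y\}$, and let $Q=S^1\times(-3,3)$.

\pit{Trapping the test curves} Given $p\in v_2$ and $q\in v_3$, some curve in the class of $c$ lies in $S^1\times[2,3]$ and contains neighborhoods of $p$ in $v_2$ and of $q$ in $v_3$. To find one, take a section with values in $[2,3]$ that equals $2$ on one interval and $3$ on another, and apply a twist $(t,y)\mapsto(t+\theta(y),y)$ with $\theta$ compactly supported. Since $v_2\times v_3$ is compact, there is a finite set of such curves such that every pair $(p,q)$ lies on one of them. Let $W$ consist of these curves and their mirror images in $S^1\times[-3,-2]$. A member of $\link(W)$ cannot meet both $v_2$ and $v_3$, nor both $v_{-2}$ and $v_{-3}$. Therefore
\begin{equation}\label{eq:trap}
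\text{every member of $\link(W)$ that meets $S^1\times[-2,2]$ is contained in $Q$.}
\end{equation}

For a vertex $d$, put $T(d)=\link(W\cup\{d\})\setminus\link(v_1)$. Suppose that $d\in\{a,b,c\}$ and $x\in T(d)$. Then $x$ meets $v_1$, so $x\subset Q$. Since $x\setminus d$ is connected and meets $v_1$, the curve $x$ lies weakly above $d$. For $d=a$ or $d=b$, this gives $x\cap c\subset x\cap d$. Hence $T(a)\cup T(b)\subset T(c)$.

\pit{Pinning down $c$} Let $\psi\in\Aut\Gamma$ fix $a$, $b$, $v_1$, and every member of $W$, and put $d=\psi(c)$. We will show that $d=c$. Note that $T(d)=\psi(T(c))$ contains $T(a)\cup T(b)$.

Let $R_a$ be the open annulus between $a$ and $v_2$, and let $\gamma$ be an arc in $v_1$. If $d$ meets $R_a$, we can use Lemma~\ref{lem:wiggle} to modify $v_1$ inside $R_a\setminus\gamma$ so that it shares an arc with $d$. The result lies in $R_a$ and contains $\gamma$, so it belongs to $T(a)$ but not to $T(d)$. This is impossible. So $d$ misses $R_a$, and likewise $R_b$. The union of these two annuli is $S^1\times(0,2)$.

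Since $c$ is not adjacent to $a$, neither is $d$, so $d$ meets $a$. Also $d\in\link(W)$, so $d\subset Q$ by \eqref{eq:trap}. As $d$ is connected, it follows that $d\subset S^1\times(-3,0]$. Every $x\in T(c)$ lies weakly above $c$, and so satisfies $x\cap d\subset x\cap c$. Thus $T(c)\subset T(d)=\psi(T(c))$. The same reasoning applies to $\psi^{-1}$, and therefore $T(c)=T(d)$.

If $d\neq c$, choose an arc in $c\setminus d$. Take a section with values in $[0,1]$ that vanishes exactly on this arc and equals $1$ on some interval. It lies in $T(d)$ but not in $T(c)$, a contradiction. So $d=c$. Apply Lemma~\ref{lem:orbit} with $A=\{a,b\}$ and $B=W\cup\{v_1\}$.
\end{proof}

\begin{lemma}\label{lem:touch}
Suppose that $k=1$. Let $u,w\in\V$ be sections of a band $S^1\times\R$ with $u\leq w$ and $|u\cap w|=2$. Then $|u'\cap w'|\leq2\ell$.
\end{lemma}

\begin{proof}
Choose disjoint bigons $P_1$ and $P_2$ above $w$ whose bases are small neighborhoods of the two points of $u\cap w$. Each $w^{P_i}$ meets $u$ once, so its image meets $u'$ in at most $\ell$ points. By Lemma~\ref{lem:coverone}, these two images cover $w'$.
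\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
The inclusion is given by Lemmas~\ref{lem:covertwo} and~\ref{lem:coverone}. If $k\geq2$, then $a$ and $b$ are adjacent, so $a'\cap b'$ is finite.

If $k=1$, choose a band in which $c=0$ and $a,b\geq0$, and let $a_-$ and $b_-$ be the sections $-a$ and $-b$. By Lemma~\ref{lem:coverone}, $c'\subset a_-'\cup b_-'$. Hence
\[
c'\cap a'\cap b'\subset(a_-'\cap b')\cup(b_-'\cap a'),
\]
and the right side is finite by Lemma~\ref{lem:touch}.
\end{proof}

\section{Arcs}\label{sec:arcs}

We next make $\varphi$ act on the arcs of a curve. A \textit{tiling} of a curve is a finite collection of arcs that cover it and have pairwise disjoint interiors.

\begin{proposition}\label{prop:arcs}
Let $c$ be an admissible vertex. Then $k=\ell$. Moreover, to each arc $I\subset c$ there corresponds an arc $\mu_c(I)\subset c'$ such that:
\begin{enumerate}[label=(\arabic*)]
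\item $\mu_c(I)=c'\cap(c^E)'$ for every bigon $E$ on $c$ with base $I^*$;
\item $\mu_c(I)=\mu_{c^E}(I)$ for every bigon $E$ on $c$ with base contained in $I^*$;
\item $\mu_c$ preserves inclusions, and carries tilings of $c$ by two or three arcs to tilings of $c'$.
\end{enumerate}
\end{proposition}

For each admissible $c$ and each arc $I\subset c$, choose one bigon $E$ with base $I^*$, and define $\mu_c(I)=c'\cap(c^E)'$. We first study these sets up to finite errors (Lemma~\ref{lem:modfinite}), and then show that they are arcs (Lemma~\ref{lem:count}). We write $X\doteq Y$ when the sets $X$ and $Y$ have finite symmetric difference.

\begin{lemma}\label{lem:modfinite}
Let $c$ be an admissible vertex and let $I\subset c$ be an arc.
\begin{enumerate}[label=(\arabic*)]
\item If $E$ is a bigon on $c$ with base $I^*$, then $\mu_c(I)\doteq c'\cap(c^E)'$.
\item If $D$ is a bigon on $c$ with base $I$, then $\mu_c(I)\doteq c'\setminus(c^D)'$.
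\item If $E$ is a bigon on $c$ with base contained in $I^*$, then $\mu_c(I)\doteq\mu_{c^E}(I)$.
\item If the bases of two bigons $D_1$ and $D_2$ on $c$ have disjoint interiors, then $c'\subset(c^{D_1})'\cup(c^{D_2})'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1$ and $E_2$ be bigons with base $I^*$ that lie on the same side. Choose a bigon $D$ with base $I$ that is independent of each of them and lies on the side required by Proposition~\ref{prop:cover}. That proposition gives
\begin{equation}\label{eq:side}
c'\cap(c^{E_1})'\doteq c'\setminus(c^D)'\doteq c'\cap(c^{E_2})'.
\end{equation}
To compare the two sides, take a band with zero section $c$, a section $t$ that vanishes exactly on $I$, and the section $u=-t$. Both $c$ and $t$ are obtained from $u$ by bigons with the same base and on the same side. So \eqref{eq:side}, applied to $u$, gives $u'\cap c'\doteq u'\cap t'$. Symmetrically, $t'\cap c'\doteq t'\cap u'$. Hence $c'\cap u'\doteq c'\cap t'$, which completes the proof of (1).

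By \eqref{eq:side}, statement (2) holds for one bigon with base $I$. By (1) applied to $I^*$, it holds for all of them.

For (3), choose a band as in (F3) for $E$, and trivialize it over $I^*$ so that $c^E\geq0$ there. Let $u$ be a section that vanishes on $I$ and is negative elsewhere. Then $u$ is obtained from each of $c$ and $c^E$ by one bigon, and it meets each of them exactly in $I$. Two applications of (1) give $\mu_c(I)\doteq c'\cap u'\doteq\mu_u(I)$. In the same way, $\mu_{c^E}(I)\doteq\mu_u(I)$.

For (4), let $I_1$ be the base of $D_1$. By (2) and (3),
\[
c'\setminus(c^{D_1})'\doteq\mu_c(I_1)\doteq\mu_{c^{D_2}}(I_1)\subset(c^{D_2})'.
\]
So $c'\setminus\bigl((c^{D_1})'\cup(c^{D_2})'\bigr)$ is finite. It is also open in $c'$, so it is empty.
\end{proof}

\begin{lemma}\label{lem:count}
Let $D$ be a bigon on an admissible vertex $c$. Then $k=\ell$, and $c'\cap(c^D)'$ is an arc.
\end{lemma}

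\begin{proof}
Let $n=\max(k,2)$. Extend $D=D_1$ to independent bigons $D_1,\dots,D_n$ whose bases tile $c$, all on the same side if $c$ is two-sided. Put $a_i=c^{D_i}$ and $e=c^{D_1\cdots D_n}$, so that $|c\cap e|=n$. Let $m=\ell$ if $k\geq2$, and let $m=2\ell$ if $k=1$. By adjacency in the first case and by Lemma~\ref{lem:touch} in the second,
\begin{equation}\label{eq:count}
|c'\cap e'|\leq m\leq n.
\end{equation}

We claim that $a_i'\subset c'\cup e'$. Let $K_i$ be the base of $D_i$, viewed as a bigon on $a_i$. We pass from $a_i$ to $e$ by pushing across the other $D_j$, whose bases miss $K_i^\circ$. By parts (2) and (3) of Lemma~\ref{lem:modfinite},
\[
a_i'\setminus c'\doteq\mu_{a_i}(K_i)\doteq\mu_e(K_i)\subset e'.
\]
So $a_i'\setminus(c'\cup e')$ is finite and open in $a_i'$, and the claim follows.

Let $L$ be a component of $c'\setminus e'$. Around any point of $L\cap a_i'$, a small open subarc of $a_i'$ misses $e'$. By the claim it lies in $c'$, where it is a neighborhood of that point. Thus $L\cap a_i'$ is open and closed in $L$. In other words, $L$ is either contained in $a_i'$ or disjoint from it.

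Each set $U_i=c'\setminus a_i'$ is open in $c'$, and it is nonempty because $c'\neq a_i'$. It therefore contains a component of $c'\setminus e'$. The $U_i$ are pairwise disjoint by Lemma~\ref{lem:modfinite}(4). So $c'\setminus e'$ has at least $n\geq2$ components, and equality holds throughout \eqref{eq:count}. In particular, $k=\ell$.

It also follows that each $U_i$ contains exactly one component of $c'\setminus e'$ and misses the others. Every point of $c'\cap e'$ lies in the closure of two different components, so the open set $U_i$ contains no such point. Hence $U_1$ is a single component, and its complement $c'\cap a_1'$ is an arc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
By Lemma~\ref{lem:count}, $k=\ell$ and all the sets in (1) and (2) are arcs. Two arcs with finite symmetric difference are equal, so (1) and (2) follow from Lemma~\ref{lem:modfinite}. Part (2) of that lemma now gives $\mu_c(I^*)=\mu_c(I)^*$. Thus $c'\setminus(c^D)'=\mu_c(I)^\circ$ for every bigon $D$ with base $I$. By part (4), arcs with disjoint interiors are sent to arcs with disjoint interiors. Applying this to $I_1$ and $I_2^*$, where $I_1\subset I_2$, shows that $\mu_c$ preserves inclusions.

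It remains to show that, for a tiling $I_1,I_2,I_3$ of $c$, the open subset
\[
Y=c'\setminus\bigl(\mu_c(I_1)\cup\mu_c(I_2)\cup\mu_c(I_3)\bigr)
\]
of $c'$ is empty. In a band with zero section $c$, choose a section $e$ that vanishes exactly at the three endpoints and does not change sign at two of them, say $r_1$ and $r_2$. If $c$ is two-sided, then $e$ does not change sign at all. We pass from $c$ to $e$ across three bigons with bases $I_1$, $I_2$, and $I_3$. By (2), the only points that the image curve loses at the $i$th step are those of $\mu_c(I_i)^\circ$. Hence $Y\subset c'\cap e'$.

Choose bigons $P_1$ and $P_2$ on $e$, with disjoint bases, that lift $e$ off $c$ near $r_1$ and $r_2$ respectively. Thus $e_i=e^{P_i}$ is a section with exactly two zeros. The set $c'\cap e_i'$ is finite, by adjacency if $k\geq2$ and by Lemma~\ref{lem:touch} if $k=1$. Also $e'\subset e_1'\cup e_2'$ by Lemma~\ref{lem:modfinite}(4). So $Y$ is finite, and therefore empty.
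\end{proof}

\section{Points}\label{sec:points}

We now pass from arcs to points, and build a homeomorphism out of a single class.

\begin{proposition}\label{prop:points}
Let $\alpha\subset\V$ be a class of admissible vertices. There is a homeomorphism $F:S\to S'$ such that $F(c)=c'$ for all $c\in\alpha$.
\end{proposition}

The map is constructed on each curve in Step~1, on each band in Step~2, and on the whole surface in Step~3.

\subsection*{Step 1: Points of a curve}

Let $c\in\alpha$ and $p\in c$. Choose arcs $I_1,I_2\subset c$ with $I_1\cap I_2=\{p\}$. They belong to a tiling by three arcs, so by Proposition~\ref{prop:arcs}(3) their images meet in exactly one point. Define $f_c(p)$ by
\[
\mu_c(I_1)\cap\mu_c(I_2)=\{f_c(p)\}.
\]
Since $\mu_c$ preserves inclusions, shrinking $I_1$ and $I_2$ toward $p$ does not change this point. So $f_c:c\to c'$ is well defined. If $I$ is an arc in $c$, then by completing it to a tiling by three arcs we see that $f_c$ takes the two endpoints of $I$ onto the two endpoints of $\mu_c(I)$. In particular, $f_c$ is injective.

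\begin{lemma}\label{lem:compare}
Let $x,y\in\alpha$.
\begin{enumerate}[label=(\arabic*)]
\item If $x\sim_p y$, then $f_x(p)=f_y(p)$.
\item If $p\in x$ and $q\in y$ are distinct, then $f_x(p)\neq f_y(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $y=x^D$. Choose arcs $I_1\subsetneq I_2$ in the arc $x\cap y$, both having $p$ as an endpoint. Then $f_x(p)$ is the only common endpoint of $\mu_x(I_1)$ and $\mu_x(I_2)$, and likewise for $y$. By Proposition~\ref{prop:arcs}(2), $\mu_x(I_i)=\mu_y(I_i)$, so $f_x(p)=f_y(p)$.

For (2), take $z$ as in Lemma~\ref{lem:twopoints}. Then $f_x(p)=f_z(p)\neq f_z(q)=f_y(q)$.
\end{proof}

\subsection*{Step 2: Points of a band}

Let $N$ be a band whose sections lie in $\alpha$. Define $F_N:N\to S'$ by $F_N(p)=f_s(p)$, where $s$ is any section through $p$. By Lemmas~\ref{lem:chains}(3) and~\ref{lem:compare}, this map is well defined and injective.

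\begin{lemma}\label{lem:continuous}
For each $c\in\alpha$, the map $f_c:c\to c'$ is a homeomorphism, and $f_c(I)=\mu_c(I)$ for every arc $I\subset c$. Each $F_N$ is a homeomorphism onto an open subset of $S'$.
\end{lemma}

\begin{proof}
Let $J\subset c$ be an arc with an endpoint $p$. For $r\in J^\circ$, let $[p,r]$ be the subarc of $J$ from $p$ to $r$. The arcs $\mu_c([p,r])$ decrease as $r$ approaches $p$, and their endpoints are $f_c(p)$ and $f_c(r)$. So $f_c(r)$ converges to a point $w$ that lies in all of these arcs. Such one-sided limits exist on every curve in $\alpha$. To prove that $f_c$ is continuous, we must show that $w=f_c(p)$.

Take a band with zero section $c$, and a section $t$ that is nonzero exactly over $J^\circ$. Let $r_1,r_2,\dots$ be distinct points of $J^\circ$ converging to $p$. By the Tietze extension theorem, there is a section $z$ through $p$ that agrees with $c$ over $r_n$ for even $n$ and with $t$ over $r_n$ for odd $n$. The maps $f_c$, $f_t$, and $f_z$ agree wherever the corresponding sections meet. So their limits at $p$ from the side of $J$ coincide. It follows that $w\in c'\cap t'=\mu_c(J^*)$. Therefore
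\[
w\in\mu_c(J^*)\cap\mu_c([p,r_1])=\{f_c(p)\}.
\]

Thus $f_c$ is a continuous injection between circles, and hence a homeomorphism. Since $\mu_c$ preserves inclusions, $f_c(I)\subset\mu_c(I)$. These two arcs have the same endpoints, so they are equal.

Now let $p_n\to p$ in $N$, and fix metrics on $S$ and $S'$. The map $F_N$ is continuous along each section. So we can move each $p_n$ along a section, changing both $p_n$ and $F_N(p_n)$ by less than $1/n$, until $p,p_1,p_2,\dots$ lie in pairwise distinct fibers. By the Tietze extension theorem, one section then contains all of these points, and so $F_N(p_n)\to F_N(p)$. Hence $F_N$ is continuous, and invariance of domain completes the proof.
\end{proof}

\subsection*{Step 3: Points of the surface}

Two curves of $\alpha$ through a point $p$ need not be related by $\sim_p$, so it is not yet clear that the maps $F_N$ agree on overlaps. We obtain this by applying Lemma~\ref{lem:compare}(2) to $\varphi^{-1}$.

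\begin{proof}[Proof of Proposition~\ref{prop:points}]
Let $c\in\alpha$, let $D$ be a bigon on $c$ with base $I$, and let $N$ be a band as in (F3). By Lemma~\ref{lem:continuous}, $F_N$ is an open embedding that takes $c$ to $c'$ and $c^D$ to $(c^D)'$. Consequently, $c'$ is two-sided if and only if $c$ is, and
\begin{equation}\label{eq:bigon}
F_N(D)\text{ is a bigon on $c'$ with base $f_c(I)$},\qquad (c')^{F_N(D)}=(c^D)'.
\end{equation}
By \eqref{eq:bigon} and Lemma~\ref{lem:chains}(1), $\varphi(\alpha)$ lies in a single class $\alpha'$. Since $k=\ell$, the vertices of $\alpha'$ are admissible, and everything proved so far applies to $\varphi^{-1}$ and $\alpha'$. In particular, $\varphi^{-1}(\alpha')$ lies in a single class, so $\varphi(\alpha)=\alpha'$.

Let $g_{c'}:c'\to c$ be the homeomorphisms associated with $\varphi^{-1}$. By \eqref{eq:bigon}, together with Proposition~\ref{prop:arcs}(1) and Lemma~\ref{lem:continuous} for $\varphi^{-1}$,
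\[
g_{c'}\bigl(f_c(I^*)\bigr)=c\cap c^D=I^*.
\]
So $g_{c'}\circ f_c$ preserves every arc of $c$, and it must be the identity.

Suppose that $x,y\in\alpha$ both contain $p$. If $f_x(p)\neq f_y(p)$, then Lemma~\ref{lem:compare}(2) for $\varphi^{-1}$ gives
\[
p=g_{x'}(f_x(p))\neq g_{y'}(f_y(p))=p,
\]
which is absurd. The curves of $\alpha$ cover $S$ by (F1), so there is a well-defined map $F:S\to S'$ that restricts to $f_c$ on each $c\in\alpha$. It is injective by Lemma~\ref{lem:compare}(2), and it is surjective because the curves of $\alpha'$ cover $S'$. It is continuous and open because it restricts to $F_N$ on each band around a curve of $\alpha$. So $F$ is the required homeomorphism.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\ell>k$, then $\ell\geq2$, and Proposition~\ref{prop:arcs} applied to $\varphi^{-1}$ gives the contradiction $k=\ell$. So $\ell\leq k$. By hypothesis, $\V$ contains a class $\alpha$ of admissible vertices. Propositions~\ref{prop:arcs} and~\ref{prop:points} show that $k=\ell$, and they give a homeomorphism $F:S\to S'$ that agrees with $\varphi$ on $\alpha$.

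\pit{Agreement on all vertices} Suppose that $F$ agrees with $\varphi$ on a class $\beta\subset\V$, and let $x$ be a vertex adjacent to some $z\in\beta$. We claim that $F(x)=\varphi(x)$. Put $y=F^{-1}(\varphi(x))$. For every $w\in\beta$, we have
\begin{equation}\label{eq:samelink}
|w\cap x|\leq k\iff|w\cap y|\leq k.
\end{equation}
In particular, there is a point $p\in z\setminus(x\cup y)$. Let $R_x$ and $R_y$ be the components of $S\setminus x$ and $S\setminus y$ that contain $p$. If $y$ meets $R_x$, then Lemma~\ref{lem:wiggle} gives $w\in\beta$ with $w\cap x=z\cap x$ and $w\cap y$ infinite, contrary to \eqref{eq:samelink}. So $R_x\subset R_y$, and by symmetry $R_x=R_y$. A band around a curve shows that each component of its complement has the whole curve as frontier. Hence $x=y$, which proves the claim.

Every curve in the class of $x$ also has a neighbor in $\beta$, so $F$ agrees with $\varphi$ on that entire class. Since the graph is connected, $F$ agrees with $\varphi$ on $\V$.

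\pit{Uniqueness} Suppose that $h\in\Homeo(S)$ moves a point $p$. By (F1), some curve of $\alpha$ contains $p$, and after applying an element of $H_p$ we may assume that it misses $h(p)$. This curve is not preserved by $h$. Thus only the identity preserves every curve of a class, and $F$ is unique.
\end{proof}

For Theorem~\ref{thm:main} we need to know that the graph is connected. The arguments are standard, and we include them because we allow arbitrary surfaces.

\begin{lemma}\label{lem:connected}
Let $k\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item For every class $\alpha$, the graph $\fine_k(S;\alpha)$ is connected. If the curves of $\alpha$ are two-sided, then so is $\fine_0(S;\alpha)$.
\item If $S$ contains an essential curve, then $\fine_k(S)$ is connected, unless $k=1$ and $S$ is the four-punctured sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
In a band as in (F3), some section meets each of $c$ and $c^D$ at most once, and misses both if $c$ is two-sided. So (1) follows from Lemma~\ref{lem:chains}(1). In proving (2), we may therefore move curves freely within their classes.

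\pit{Case 1: $S$ contains a nonseparating curve $u$} We join $u$ to an arbitrary vertex $v$. Make the two curves smooth and transverse, and induct on $n=|u\cap v|$. If $n\leq1$, they are adjacent. Otherwise, let $\gamma$ be an arc of $v$ that meets $u$ exactly in its endpoints. These points cut $u$ into arcs $u_1$ and $u_2$. Some loop has odd intersection number with $u$, and hence with one of the curves $w=\gamma\cup u_i$. This curve $w$ is nonseparating. Pushing $w$ off $u_i$ makes it meet $u$ at most once. Pushing it off $\gamma$ instead makes it meet $v$ transversely in at most $(n-2)+1$ points. The inductive hypothesis now applies to $w$ and $v$.

\pit{Case 2: every curve in $S$ separates} By the classification of surfaces \cite{Richards}, $S=S^2\setminus K$ with $K$ compact and totally disconnected. A curve is essential when each of its sides in $S^2$ contains at least two points of $K$, so $|K|\geq4$. We use two facts from \cite[Section 4.1]{FM}. On the four-punctured sphere, the essential classes form a connected graph when those with geometric intersection number two are joined. On a sphere with finitely many, and at least five, punctures, they form a connected graph when those with disjoint representatives are joined.

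The first fact settles the case where $|K|=4$ and $k\geq2$. Suppose that $|K|\geq5$, and let $u$ and $v$ be vertices. Choose a finite set $K_0\subset K$ with $|K_0|\geq5$ such that $u$ and $v$ are essential in $S^2\setminus K_0$. By the second fact and (1), there is a path from $u$ to $v$ in $\fine_0(S^2\setminus K_0)$. The set $K$ can be covered by finitely many disjoint disks of arbitrarily small diameter, so we can perturb the intermediate curves of this path to miss $K$. This gives a path in $\fine_k(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are three cases.

\pit{Case 1: $k=1$ and $S$ is the four-punctured sphere} There is more than one essential class, and essential curves in different classes meet at least twice. Fix a nontrivial $h\in H(S)$. The map that acts by $h$ on one class and fixes all other vertices is then an automorphism of $\fine_1(S)$. Only the identity homeomorphism preserves every curve of a class, so this automorphism is nontrivial and is not in the image of $\Phi$.

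\pit{Case 2: $k=1$ and every essential curve is one-sided} The boundary of a compact M\"obius band in $S$ is then inessential, so its other side is a disk or a once-punctured disk. Thus $S$ is the projective plane or the open M\"obius band. On these surfaces the essential curves are exactly the nonseparating ones, and any two of them have odd intersection number. Two of them are therefore adjacent exactly when they meet in a single point, at which they cross. So $\fine_1(S)$ is the graph of Le~Roux--Wolff, and $\Phi$ is an isomorphism by \cite[Theorem 1.1]{LRW}.

\pit{Case 3: all other pairs $(S,k)$} The graph $\fine_k(S)$ is connected by Lemma~\ref{lem:connected}, and it has a two-sided vertex if $k=1$. By Theorem~\ref{thm:general}, each of its automorphisms is induced by exactly one homeomorphism of $S$. Hence $\Phi$ is an isomorphism.
\end{proof}

\end{document}
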